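\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ol}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Decay of breathers]{Spatial decay of finite energy breathers and
quasi-periodic solutions of nonlinear Klein--Gordon and Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Breathers, exponential decay, quasi-periodic solutions}
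\subjclass[2020]{35B10, 35B15, 35B40, 35L71, 35Q55}

\begin{abstract}
We prove that bounded, time-periodic $H^1$ solutions of nonlinear
Klein--Gordon and Schr\"odinger equations on $\R^d$ decay exponentially,
unless one of their harmonics lies at a threshold. No symmetry and no a priori
rate of decay are assumed. Smooth quasi-periodic solutions with Diophantine
frequencies decay faster than any power. Without smoothness, or without the
Diophantine condition, the decay can be arbitrarily slow.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
On $\R\times\R^d$, with $d\ge1$ and $M\in\R$, we study the equations
\begin{align}
 \partial_t^2u-\Delta u+Mu+V(\omega t,x)u+N(u)&=0, \label{eq:KG}\\
 -i\partial_tu-\Delta u+V(\omega t,x)u+N(u)&=0, \label{eq:NLS}
\end{align}
and their distributional solutions of the form
\begin{equation}\label{eq:ansatz}
 u(t,x)=e^{i\nu t}\,U(\omega t,x),\qquad U:\T^k\times\R^d\to\C .
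\end{equation}
Here $\T=\R/2\pi\Z$, the components of $\omega\in\R^k$ are rationally
independent, and $\nu\in\R$. We take $\nu=0$ unless
$N(e^{is}z)=e^{is}N(z)$ for all real $s$. For $k=1$ the solution is periodic up
to a phase and is called a breather. For $k\ge2$ it is quasi-periodic. The case
of main interest is $V=0$. With $\la x\ra=\sqrt{1+|x|^2}$, our standing
hypotheses are the following.
\begin{itemize}
\item[A.] $N$ is the gradient of a real $C^1$ function $W$ on $\C=\R^2$ with
 $W(0)=0$, and $|N(z)|\le C|z|^{1+\sigma}$ for $|z|\le1$ and some $\sigma>0$.
\item[B.] $V(\theta,x)$ is continuous in $\theta$, measurable in $x$, and
 $|V(\theta,x)|\le C\la x\ra^{-5}$.
\item[C.] $U$ is bounded and belongs to $C(\T^k,H^1(\R^d))$.
\end{itemize}
Real equations are included by letting $W$ depend on $\re z$ only.

We first describe what decay one can hope for. Put $G=VU+N(U)$, which is in
$C(\T^k,L^2)$, and let $U_\ell,G_\ell$, $\ell\in\Z^k$, be the Fourier
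coefficients in $\theta$. Multiplying the equation by
$e^{-i(\nu+\omega\cdot\ell)t}$ and averaging in time gives
\begin{equation}\label{eq:system}
 (-\Delta+a_\ell)U_\ell=-G_\ell,\qquad
 a_\ell=\begin{cases} M-(\nu+\omega\cdot\ell)^2&\text{for \eqref{eq:KG}},\\
 \nu+\omega\cdot\ell&\text{for \eqref{eq:NLS}}.\end{cases}
\end{equation}
In particular, $U_\ell\in H^2(\R^d)$. We call the channel $\ell$ closed if
$a_\ell>0$, open if $a_\ell<0$, and a threshold if $a_\ell=0$. Free waves decay
like $e^{-\sqrt{a_\ell}|x|}$ in a closed channel and are not square integrable
in an open one. One therefore expects finite energy to force exponential decay,
as long as the $a_\ell$ stay away from zero. Whether the localized solutions of
general nonlinear equations, or of equations with time dependent potentials,
decay exponentially is Problem~1 in Section~16 of Soffer's review
\cite{Soffer}. We answer this question for the solutions \eqref{eq:ansatz}.
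Away from thresholds, the answer is yes for $k=1$ and no for $k\ge2$.

To state the results, let $\Lambda=\{\ell:U_\ell\ne0\}$ and
$\Omega_R=\{|x|>R\}$. We write $\iint_\Omega$ for the integral over
$\T^k\times\Omega$, with normalized measure on $\T^k$, and omit $\Omega$ if
it is $\R^d$. The tail of the solution is measured by
\[
 E(R)=\iint_{\Omega_R}\big(|U|^2+|\nabla U|^2\big).
\]

\begin{thm}\label{thm:periodic}
Let $k=1$ and assume that $a_\ell\neq0$ for all $\ell\in\Lambda$. Put
$\kappa=\inf\{\sqrt{a_\ell}:\ell\in\Lambda,\ a_\ell>0\}\in(0,\infty]$. Then, for
every $0<b<\kappa$,
\begin{equation}\label{eq:expdecay}
 \iint e^{2b|x|}\big(|U|^2+|\nabla U|^2\big)<\infty
 \quad\text{and}\quad
 \sup_{t\in\R}\|e^{b|x|}u(t)\|_2<\infty .
\end{equation}
\end{thm}

\begin{remark}
(i) The closest earlier result is due to Pyke and Sigal \cite{PS}, see also
\cite{Sigal}. They proved exponential bounds for periodic solutions of
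nonlinear wave equations by applying positive commutator methods, as in
\cite{FH}, to a linear operator whose potential is built from the solution.
This needs a priori information at infinity, such as control of
$x\cdot\nabla u$, which is part of the definition of their class of solutions.
Theorem \ref{thm:periodic} needs no such information.\\[0.2em]
(ii) The passage from $u\in L^2$ to decay is a known obstacle already for
stationary equations, see the introduction of Koch and Tataru \cite{KT}. Their
theorem on embedded eigenvalues allows time independent potentials in
$L^{(d+1)/2}$, and by the examples of Ionescu and Jerison \cite{IJ} no larger
exponent is possible. Assumption C puts the potential $N(u)/u$ only into
$L^{2/\sigma}\cap L^\infty$, and $\sigma$ may be arbitrarily small. We use
instead that the nonlinearity conserves momentum.\\[0.2em]
(iii) The rate is optimal. For $\frac12<\omega<1$, the sine-Gordon breather
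$4\arctan\big(\kappa\sin(\omega t)/(\omega\cosh\kappa x)\big)$,
$\kappa=\sqrt{1-\omega^2}$, decays exactly like $e^{-\kappa|x|}$.\\[0.2em]
(iv) Thresholds must be excluded. For $d\ge5$, a multiple of $\la x\ra^{2-d}$ is
an $H^1$ solution of $-\Delta u=u^{(d+2)/(d-2)}$. For weakly localized
breathers, which are constructed in spaces larger than $L^2$ at infinity, see
\cite{MS,Scheider}.\\[0.2em]
(v) Boundedness of $U$ is automatic if $d=1$. We have not optimized the
exponent in assumption B.
\end{remark}

Our second result says that the open channels carry no independent information.

\begin{thm}\label{thm:unique}
Assume in addition that, on bounded subsets of $\C$,
\begin{equation}\label{eq:lip}
 |N(z)-N(z')|\le C(|z|+|z'|)^\sigma|z-z'| .
\end{equation}
Let $u$ and $\tilde u$ be two solutions of the same equation, with the same
$\nu$ and $\omega$, which satisfy the hypotheses of Theorem \ref{thm:periodic}.
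If $U_\ell=\tilde U_\ell$ for all $\ell$ with $a_\ell>0$, then $u=\tilde u$.

In particular, let $V$ be independent of time, $M\ne0$ and $\omega^2>M$. Then
every bounded, $2\pi/\omega$-periodic solution $u\in C(\R,H^1(\R^d))$ of
\eqref{eq:KG} is independent of time.
\end{thm}

\begin{remark}
The bound $\omega^2\le M$ for the frequency of a breather is due to Coron
\cite{Coron} for $d=1$, see also \cite{Weinstein}. It was extended to higher
dimensions in \cite{PS}, again under a priori conditions at infinity. Theorem
\ref{thm:unique} removes these for $M\neq0$. For $M=0$ it covers only
solutions with vanishing time average, and shows that they are zero.
\end{remark}

For $k\ge2$ the frequencies $\nu+\omega\cdot\ell$ are dense in $\R$. Hence, for
\eqref{eq:NLS} and for \eqref{eq:KG} with $M\ge0$, the $a_\ell$ accumulate at
zero. We replace the gap by the Diophantine condition
\begin{equation}\label{eq:dioph}
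 |a_\ell|\ge c\la\ell\ra^{-\tau}\quad\text{for all }\ell\in\Lambda,
\end{equation}
with some $c,\tau>0$.

\begin{thm}\label{thm:quasi}
Assume \eqref{eq:dioph}.
\begin{itemize}
\item[(i)] If $U\in C^\infty(\T^k,L^2)$, then $E(R)=O(R^{-n})$ for every $n$.
\item[(ii)] If $\theta\mapsto U(\theta)\in L^2$ is real analytic, then
 $E(R)\le C\exp(-c'R^{2/(\tau+2)})$ for some $C,c'>0$.
\end{itemize}
\end{thm}

Neither the smoothness nor the Diophantine condition can be dropped, even for
the focusing cubic equation on the line.

\begin{thm}\label{thm:slow}
Let $k\ge2$, let $\nu$ and $\omega$ be as in \eqref{eq:ansatz}, and let $h$ be
any positive function with $h(R)\to0$ as $R\to\infty$. Then
\begin{equation}\label{eq:cubic}
 i\partial_tu+\partial_x^2u+2|u|^2u=0
\end{equation}
has a solution of the form \eqref{eq:ansatz} which satisfies assumption C and
$E(R_n)\ge h(R_n)$ along a sequence $R_n\to\infty$. If for every $n$ there are
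infinitely many $\ell$ with $0<a_\ell<|\ell|^{-n}$, one can also arrange that
$U\in C^\infty(\T^k,H^1)$.
\end{thm}

\begin{remark}
(i) For each $\omega$, the last condition holds for a dense $G_\delta$ set of
$\nu$. After removing countably many $\nu$, no $a_\ell$ vanishes. So the slow
decay is not caused by a threshold harmonic.\\[0.2em]
(ii) The solutions in Theorem \ref{thm:slow} consist of infinitely many
solitons. Limits of multi-solitons were studied before, for example in
\cite{GKZ,Kamvissis}. Here their frequencies are taken from a finitely generated
group.\\[0.2em]
(iii) We do not know whether the exponent $2/(\tau+2)$ is optimal.
\end{remark}

Section \ref{sec:power} contains the main step, from finite energy to decay
faster than any power. The exponential bounds follow in Section \ref{sec:exp}.
Theorems \ref{thm:unique} and \ref{thm:slow} are proved in Sections
\ref{sec:unique} and \ref{sec:slow}, and two computations are left to the
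appendices.

\section{Decay faster than any power}\label{sec:power}
Since $U$ is bounded, we may decrease $\sigma$ and assume from now on that
\begin{equation}\label{eq:Nbound}
 \sigma\le\frac1{2d},\qquad |N(U)|\le C|U|^{1+\sigma},\qquad
 |W(U)|\le C|U|^{2+\sigma}.
\end{equation}
Constants may depend on the solution, and $r=|x|$. We fix a smooth
nondecreasing function $\zeta$ with $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on
$[2,\infty)$, and put $\zeta_R(x)=\zeta(r/R)$.

Throughout this section we assume
\begin{equation}\label{eq:holder}
 \|U(\theta)-U(\theta')\|_2\le K|\theta-\theta'|^{1/2}.
\end{equation}
This is clear in the setting of Theorem \ref{thm:quasi}, and it always holds for
$k=1$. Indeed, by the equation, $\partial_tu$ or $\partial_t^2u$ is bounded in
$H^{-1}$. As $u$ is bounded in $H^1$, in both cases $\partial_tu$ is bounded in
$H^{-1}$. Now \eqref{eq:holder} follows from
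$\|f\|_2^2\le\|f\|_{H^1}\|f\|_{H^{-1}}$.

The proof rests on three lemmas. The first one bounds the strength of the
nonlinearity in $\Omega_R$ by a power of the tail itself.

\begin{lemma}\label{lem:nonlin}
Let $\beta=\sigma/(2k+2)$. For all $R\ge1$,
\[
 \iint_{\Omega_R}|U|^{2+2\sigma}\le CE(R)^{1+2\beta},\qquad
 \iint_{\Omega_R}|U|^{2+\sigma}\le CE(R)^{1+\beta}.
\]
\end{lemma}

\begin{proof}
Let $m(\theta)=\|U(\theta)\|_{L^2(\Omega_R)}$ and $m_*=\max m$. We may assume
$K\ge\sup_\theta\|U(\theta)\|_2$. By \eqref{eq:holder}, $m\ge m_*/2$ on a ball of
radius $(m_*/2K)^2$ in $\T^k$. Hence $m_*^{2k+2}\le CE(R)$, that is,
$m_*^\sigma\le CE(R)^\beta$.

All $\Omega_R$ satisfy the cone condition with the same cone, so the constant in
the embedding $H^1(\Omega_R)\subset L^{2/(1-\sigma)}(\Omega_R)$ does not depend
on $R$. By H\"older's inequality,
\[
 \big\||U(\theta)|^{1+\sigma}\big\|_{L^2(\Omega_R)}
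 \le m_*^\sigma\|U(\theta)\|_{L^{2/(1-\sigma)}(\Omega_R)}
 \le CE(R)^\beta\|U(\theta)\|_{H^1(\Omega_R)} .
\]
Squaring and integrating in $\theta$ gives the first bound. The second follows
from the first by the Cauchy--Schwarz inequality.
\end{proof}

Next comes an exterior virial estimate. Virial identities were applied to almost
periodic solutions by Pyke \cite{Pyke}, and to the tails of non-dispersing
solutions by Tao \cite{Tao}. Two features matter here: the numbers $a_\ell$ drop
out, and the nonlinear term carries no factor $|x|$. Put
\[
 \varepsilon(R)=R^{-2}+E(R)^\beta .
\]

\begin{lemma}\label{lem:virial}
For all $R\ge1$,
\[
 \iint_{\Omega_{2R}}|\nabla U|^2\le C\varepsilon(R)E(R).
\]
\end{lemma}

\begin{proof}
Let $X$ be a real, smooth, compactly supported vector field and
$D=X\cdot\nabla+\frac12\dv X$. We multiply \eqref{eq:system} by $\ol{DU_\ell}$,
integrate, and take the real part. The term with $a_\ell$ vanishes, since $D$ is
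antisymmetric. We then integrate by parts and sum over $\ell$ using Parseval's
identity. Since $\re(N(U)\nabla\ol U)=\nabla (W(U))$, the result is
\begin{multline}\label{eq:virial}
 \iint\re\sum_{i,j}\partial_iX_j\,\partial_iU\,\partial_j\ol U
 =\frac14\iint(\Delta\dv X)|U|^2\\
 +\iint(\dv X)\Big(W(U)-\frac12\re\big(N(U)\ol U\big)\Big)
 -\re\iint VU\,\ol{DU}.
\end{multline}
Apply this to $(1-\zeta_L)\zeta_R\,x$ and let $L\to\infty$. These fields are
bounded by $|x|$, and their derivatives are bounded uniformly in $L$. By
dominated convergence, \eqref{eq:virial} holds for $X=\zeta_R\,x$.

This field vanishes outside $\Omega_R$, and it satisfies $|\dv X|\le C$ and
$|\Delta\dv X|\le CR^{-2}$. By \eqref{eq:Nbound}, Lemma \ref{lem:nonlin} and
assumption B, the right side of \eqref{eq:virial} is at most
$C\varepsilon(R)E(R)$. On the left side,
\[
 \partial_iX_j=\zeta_R\,\delta_{ij}+\zeta'(r/R)\frac{x_ix_j}{Rr}
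 \ge\zeta_R\,\delta_{ij}
\]
as matrices, and $\zeta_R=1$ on $\Omega_{2R}$.
\end{proof}

Thus the tail is slowly varying. This is possible only in channels close to a
threshold, whose total mass we denote by
\[
 \eta(\delta)=\sum_{|a_\ell|<\delta}\|U_\ell\|_2^2 .
\]

\begin{lemma}\label{lem:recursion}
There is a constant $C$ such that, for all $R\ge1$ and $0<\delta\le1$,
\begin{equation}\label{eq:recursion}
 E(4R)\le C\delta^{-1}\varepsilon(R)E(R)+\eta(\delta).
\end{equation}
\end{lemma}

\begin{proof}
Multiplying \eqref{eq:system} by
$\operatorname{sgn}(a_\ell)\zeta_{2R}\ol{U_\ell}$ and taking the real part, we
find
\[
 |a_\ell|\int\zeta_{2R}|U_\ell|^2\le\int_{\Omega_{2R}}
 \Big(|\nabla U_\ell|^2+CR^{-2}|U_\ell|^2+|G_\ell||U_\ell|\Big).
\]
By Lemma \ref{lem:nonlin} and assumption B,
$\iint_{\Omega_R}|G|^2\le C\varepsilon(R)^2E(R)$. So summation over $\ell$, the
Cauchy--Schwarz inequality and Lemma \ref{lem:virial} give
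\[
 \delta\sum_{|a_\ell|\ge\delta}\int_{\Omega_{4R}}|U_\ell|^2
 \le C\varepsilon(R)E(R).
\]
The other channels contribute at most $\eta(\delta)$ to
$\iint_{\Omega_{4R}}|U|^2$. The gradient part of $E(4R)$ is bounded by Lemma
\ref{lem:virial}.
\end{proof}

We now choose $\delta$ in terms of the size of the tail.

\begin{corollary}[contains Theorem \ref{thm:quasi}(i)]\label{cor:power}
Under the hypotheses of Theorem \ref{thm:periodic} or of Theorem
\ref{thm:quasi}(i), one has $E(R)=O(R^{-n})$ for every $n\in\N$.
\end{corollary}

\begin{proof}
In both cases $\eta(\delta)=O(\delta^p)$ for every $p$. In the first case this
holds because $|a_\ell|\to\infty$, so that $\eta(\delta)=0$ for small $\delta$.
In the second case only $\ell$ with $\la\ell\ra>(c/\delta)^{1/\tau}$ contribute,
and $\|U_\ell\|_2$ decays faster than any power of $\la\ell\ra$.

Fix $n$, and put $F(R)=E(R)+R^{-n}$ and $\gamma=\min(\beta,2/n)$. Then
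$F(R)\to0$. Once $F(R)\le1$, we have $\varepsilon(R)\le2F(R)^\gamma$. Using
\eqref{eq:recursion} with $\delta=F(R)^{\gamma/2}$, and taking $p=1+2/\gamma$,
we get
\[
 E(4R)\le C_nF(R)^{1+\gamma/2}.
\]
Hence there is an $R_0$ such that $E(4R)\le\frac12\,4^{-n}F(R)$ for $R\ge R_0$.
In other words,
\[
 (4R)^nE(4R)\le\tfrac12\big(R^nE(R)+1\big).
\]
So $R^nE(R)$ is bounded along $R=4^jR_0$. Since $E$ is nonincreasing, the claim
follows.
\end{proof}

\section{Exponential decay}\label{sec:exp}
Call $v\in H^2(\R^d)$ rapidly decreasing if $v$, $\nabla v$ and $\Delta v$
remain in $L^2$ after multiplication by any polynomial. By Corollary
\ref{cor:power}, equation \eqref{eq:system} and the bound $|G|\le C|U|$, all
$U_\ell$ have this property.

We use two facts about such functions. If $a\in\R$ and $\psi$ is real and
locally Lipschitz, with $\psi$ and $\nabla\psi$ polynomially bounded, an
integration by parts gives
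\begin{equation}\label{eq:agmon}
 \re\int\psi^2\,\ol v\,(-\Delta+a)v
 =\|\nabla(\psi v)\|_2^2+\int\big(a\psi^2-|\nabla\psi|^2\big)|v|^2 .
\end{equation}
This is the identity behind Agmon's method \cite{Agmon}. In the closed channels
we use it as Hundertmark and Lee \cite{HL} do for the linearized Schr\"odinger
system. In the open channels we use the Carleman inequality
\begin{equation}\label{eq:carleman}
 2s|a|\int r^s|v|^2\le\int r^{s+2}|(-\Delta+a)v|^2,\qquad a<0,\quad s\ge2,
\end{equation}
see \cite[Section 14.7]{Hormander}. A proof is included in Appendix
\ref{app:A}. The weights
\begin{equation}\label{eq:weights}
 w(r)=e^{2\varphi(r)}=(1+r/\rho)^n,\qquad n\in\N,\quad\rho>0,
\end{equation}
are suitable for both, and they need no truncation.

\begin{lemma}\label{lem:channel}
Let $a\ne0$, $b>0$ and $0<\lambda<1$. Let $v$ be rapidly decreasing and
supported in $\{r\ge1\}$. Assume that $\varphi'\le b$ on $\supp v$ and, if
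$a>0$, that $(\varphi')^2\le(1-\lambda)a$ there. Then
\[
 \int w\big(|v|^2+|\nabla v|^2\big)
 \le C(1+a^{-2})\int w\,r^4|(-\Delta+a)v|^2,
\]
where $C$ depends only on $b$ and $\lambda$.
\end{lemma}

\begin{proof}
Put $y=e^\varphi v$ and let $J^2$ be the integral on the right. By
\eqref{eq:agmon},
\begin{equation}\label{eq:agmon2}
 \|\nabla y\|_2^2+\int\big(a-(\varphi')^2\big)|y|^2\le J\|y\|_2 .
\end{equation}
If $a>0$, this gives $\|y\|_2\le J/(\lambda a)$ and
$\|\nabla y\|_2^2\le J^2/(\lambda a)$.

If $a<0$, we use that $w$ is a polynomial in $r$ with positive coefficients. On
$\supp v$ we have $r^j\le r^{j+2}$. So \eqref{eq:carleman} with $s=j+2$, summed
over the monomials $r^j$ of $w$, gives $|a|\|y\|_2^2\le J^2$. Then
\eqref{eq:agmon2} yields
\[
 \|\nabla y\|_2^2\le(|a|+b^2)\|y\|_2^2+J\|y\|_2\le C(1+|a|^{-1})J^2 .
\]
In both cases the claim follows from $e^\varphi|\nabla v|\le|\nabla y|+b|y|$.
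\end{proof}

When summing over the channels, we let the cut-off radius depend on the channel.
This takes care of the small divisors.

\begin{lemma}\label{lem:sum}
Assume $E(R)=O(R^{-n})$ for all $n$, and \eqref{eq:holder}. Let $0<\alpha\le1$,
$b,c>0$ and $0<\lambda<1$. Suppose that there are radii $R_\ell\ge1$,
$\ell\in\Lambda$, with
\begin{gather}
 |a_\ell|\ge cR_\ell^{-2},\qquad
 b^2R_\ell^{2\alpha-2}\le(1-\lambda)a_\ell\ \text{ if }a_\ell>0,
 \label{eq:radii}\\
 S:=\sum_{\ell\in\Lambda}R_\ell^8\,e^{2b(2R_\ell)^\alpha/\alpha}\,
 \|U_\ell\|_{H^1}^2<\infty. \label{eq:S}
\end{gather}
Then $I(w)=\iint w(|U|^2+|\nabla U|^2)$ is bounded uniformly over all weights
\eqref{eq:weights} which satisfy $\varphi'(r)\le br^{\alpha-1}$ for $r>0$.
\end{lemma}

\begin{proof}
All constants in this proof are independent of $w$. Note that $I(w)$ is finite,
that $w(r)\le e^{2br^\alpha/\alpha}$, and that $w(r+1)\le e^{2b}w(r)$ for
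$r\ge1$.

By \eqref{eq:radii}, Lemma \ref{lem:channel} applies to
$v=\zeta_{R_\ell}U_\ell$, and $1+a_\ell^{-2}\le Cr^4$ on $\supp v$. Moreover,
\[
 (-\Delta+a_\ell)v=-\zeta_{R_\ell}G_\ell
 -2\nabla\zeta_{R_\ell}\cdot\nabla U_\ell-(\Delta\zeta_{R_\ell})U_\ell .
\]
For $r\ge2R_\ell$ the last two terms vanish and $v=U_\ell$. Therefore
\[
 \int w\big(|U_\ell|^2+|\nabla U_\ell|^2\big)
 \le CR_\ell^8w(2R_\ell)\|U_\ell\|_{H^1}^2+C\int_{\Omega_1}w\,r^8|G_\ell|^2 .
\]
Summing over $\ell\in\Lambda$, we obtain for every $L\in\N$
\begin{equation}\label{eq:absorb}
 I(w)\le CS+C_L+C\iint_{\Omega_L}w\,r^8\big(|VU|^2+|N(U)|^2\big),
\end{equation}
where only $C_L$ depends on $L$. The term with $V$ is at most $CL^{-2}I(w)$. For
the other term we split $\Omega_L$ into shells $j<r\le j+1$. Since $w$ is
increasing, $w(j)E(j)\le I(w)$. So Lemma \ref{lem:nonlin} gives
\[
 \iint_{\Omega_L}w\,r^8|N(U)|^2
 \le C\sum_{j\ge L}j^8w(j)E(j)^{1+2\beta}
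 \le CI(w)\sum_{j\ge L}j^8E(j)^{2\beta}.
\]
The series converges. Hence, for a large $L$ independent of $w$, the last term
in \eqref{eq:absorb} is at most $I(w)/2$.
\end{proof}

\begin{corollary}[$=$ Theorem \ref{thm:periodic}]
Let $k=1$ and $a_\ell\ne0$ for $\ell\in\Lambda$. Then \eqref{eq:expdecay} holds
for all $0<b<\kappa$.
\end{corollary}

\begin{proof}
By Corollary \ref{cor:power}, we can use Lemma \ref{lem:sum} with $\alpha=1$ and
$R_\ell=1$. Condition \eqref{eq:radii} holds for small $c$ and $\lambda$, and
\eqref{eq:S} holds by Parseval's identity. The weights $(1+2br/n)^n$ satisfy
$\varphi'\le b$ and converge to $e^{2br}$. Fatou's lemma gives the first bound
in \eqref{eq:expdecay}.

It follows that $y=e^{b\la x\ra}u\in L^2_{\rm loc}(\R,H^1)$. By the equation,
$\partial_ty$ or $\partial_t^2y$ is in $L^2_{\rm loc}(\R,H^{-1})$, and so in
either case $\partial_ty$ is. Thus $y\in C(\R,L^2)$. Since $|y|$ is periodic,
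the second bound follows.
\end{proof}

\begin{corollary}[$=$ Theorem \ref{thm:quasi}(ii)]
Assume \eqref{eq:dioph} and $\|U_\ell\|_2\le Ce^{-c_0|\ell|}$ for some $c_0>0$.
Then $E(R)\le C\exp(-c'R^\alpha)$ with $\alpha=2/(\tau+2)$.
\end{corollary}

\begin{proof}
By \eqref{eq:system},
$\|\nabla U_\ell\|_2^2\le(|a_\ell|\|U_\ell\|_2+\|G_\ell\|_2)\|U_\ell\|_2
\le Ce^{-c_0|\ell|}$. Take $R_\ell=\la\ell\ra^{1/\alpha}$. Since
$\alpha\tau=2-2\alpha$, condition \eqref{eq:dioph} reads
$|a_\ell|\ge cR_\ell^{2\alpha-2}$. Hence \eqref{eq:radii} and \eqref{eq:S} hold
with $\lambda=1/2$ if $b$ is small.

For large $R$, choose $\rho=R$ and $n=\lfloor2bR^\alpha\rfloor$ in
\eqref{eq:weights}. As $R+r\ge R^\alpha r^{1-\alpha}$, we have
$\varphi'(r)\le bR^\alpha/(R+r)\le br^{\alpha-1}$. Corollary \ref{cor:power} and
Lemma \ref{lem:sum} now give $2^nE(R)\le I(w)\le C$.
\end{proof}

\section{Proof of Theorem \ref{thm:unique}}\label{sec:unique}
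Put $Y=U-\tilde U$ and $H=G-\tilde G$, so that
$(-\Delta+a_\ell)Y_\ell=-H_\ell$. By hypothesis, there is a $\delta>0$ such that
$Y_\ell=0$ unless $a_\ell\le-\delta$. All $Y_\ell$ are rapidly decreasing. By
\eqref{eq:lip},
\[
 |H|\le P|Y|,\qquad P=|V|+C(|U|+|\tilde U|)^\sigma .
\]
Since $4d\sigma\le2$, the second bound in \eqref{eq:expdecay}, H\"older's
inequality and assumption B show that $(1+r)P(\theta)$ is bounded in
$L^{4d}(\R^d)$, uniformly in $\theta$. Let $\|\cdot\|$ be the norm of
$L^2(\T\times\R^d)$. The H\"older and Gagliardo--Nirenberg inequalities give
\begin{equation}\label{eq:GN}
 \|(1+r)Py\|\le C\|y\|^{3/4}\|\nabla y\|^{1/4},\qquad y\in L^2(\T,H^1).
\end{equation}

For $s\ge1$, let $J=\|r^{s+1}H\|$, which is finite. Summing \eqref{eq:carleman},
with $2s$ in place of $s$, over the open channels, we get
\begin{equation}\label{eq:carlY}
 \delta\|r^sY\|^2\le\sum_\ell|a_\ell|\,\|r^sY_\ell\|_2^2\le\frac{J^2}{4s}.
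\end{equation}
Let $\psi=r^{s+1}/(1+r)$ and $y=\psi Y$. Then $\psi\le\min(r^s,r^{s+1})$ and
$|\nabla\psi|\le(s+1)r^s$. Hence $\|y\|^2\le CJ^2/s$, and \eqref{eq:agmon} and
\eqref{eq:carlY} give
\[
 \|\nabla y\|^2\le J\|y\|+(s+1)^2\|r^sY\|^2+\frac{J^2}{4s}\le CsJ^2,
\]
with $C$ independent of $s$. As $r^{s+1}|H|\le(1+r)P|y|$, inequality
\eqref{eq:GN} yields
\[
 J\le Cs^{-3/8}s^{1/8}J=Cs^{-1/4}J .
\]
So $J=0$ for large $s$, and $Y=0$ by \eqref{eq:carlY}.

For the last assertion we have $\nu=0$ and $a_\ell=M-\ell^2\omega^2$. Thus
$a_0\ne0$, and $a_\ell<0$ for $\ell\ne0$. Every time translate of $u$ is a
solution with the same coefficient $U_0$, and therefore equals $u$. \qed

\section{Slowly decaying quasi-periodic solutions}\label{sec:slow}
We recall the multi-solitons of \eqref{eq:cubic} with zero velocities. Let
$\kappa_1>\dots>\kappa_n>0$ and $B_{jm}=(\kappa_j+\kappa_m)^{-1}$. For
$\gamma\in\C^n$ put $S_n(\gamma)=\sum_jf_j$, where $f,g\in\C^n$ solve
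\begin{equation}\label{eq:ZS}
 f_j=\gamma_j\big(1-(Bg)_j\big),\qquad g_j=\ol{\gamma_j}\,(Bf)_j,
 \qquad j=1,\dots,n .
\end{equation}
By the formula of Zakharov and Shabat \cite{ZS}, inserting
$\gamma_j=c_je^{\kappa_jx+i\kappa_j^2t}$, with any constants $c_j\ne0$, into
$S_n$ gives a solution of \eqref{eq:cubic}. Clearly
$S_n(e^{is}\gamma)=e^{is}S_n(\gamma)$ for real $s$.

We write $\gamma=(\gamma',\gamma_n)$, put $S_0=0$, and denote by $\infty$ also
the points $(\infty,\dots,\infty)$. The following properties are checked in
Appendix \ref{app:B}.

\begin{lemma}\label{lem:solitons}
$S_n$ extends to a smooth function on the product of $n$ Riemann spheres. There
is a $\rho_n>0$ such that
\[
 S_n(\gamma',0)=S_{n-1}(\gamma'),\qquad
 S_n(\infty,\gamma_n)=\frac{2\kappa_n\rho_n\gamma_n}{1+\rho_n^2|\gamma_n|^2},
 \qquad S_n(\infty)=0 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:slow}]
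The numbers $a_\ell=\nu+\omega\cdot\ell$ are dense in $\R$. So we can choose
$\ell_n$ such that $\kappa_n^2=a_{\ell_n}$ is positive, strictly decreasing, and
at most $2^{-n}$. Under the additional hypothesis we also require
$|\ell_n|\ge2$ and $\kappa_n^2\le|\ell_n|^{-n}$. With radii $R_n\ge n$ still to
be chosen, put
\[
 \gamma_j(\theta,x)=\rho_j^{-1}e^{\kappa_j(x-R_j)+i\ell_j\cdot\theta},\qquad
 U^{(n)}=S_n(\gamma_1,\dots,\gamma_n).
\]
Then $e^{i\nu t}U^{(n)}(\omega t,x)$ solves \eqref{eq:cubic}. We decompose
$U^{(n)}=U^{(n-1)}+Q_n+D_n$, where
\begin{align*}
 Q_n&=S_n(\infty,\gamma_n)
 =\kappa_ne^{i\ell_n\cdot\theta}\sech\big(\kappa_n(x-R_n)\big),\\
 D_n&=S_n(\gamma',\gamma_n)-S_{n-1}(\gamma')-S_n(\infty,\gamma_n).
\end{align*}

By Lemma \ref{lem:solitons}, $D_n$ is a smooth function of $\gamma$ on a compact
manifold, and it vanishes on the sets $\{\gamma_n=0\}$ and $\{\gamma'=\infty\}$.
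Translations in $x$ and $\theta$ act on this manifold by smooth flows which
preserve both sets. So every derivative of $D_n$ in $(\theta,x)$ is again a
smooth function of $\gamma$ vanishing on both sets. It is therefore bounded by
\[
 C\min\Big(|\gamma_n|,\ \sum_{j<n}|\gamma_j|^{-1}\Big),
\]
with $C$ independent of $R_n$. Use the first entry for $x\le R_n/2$ and the
second for $x\ge R_n/2$. This shows that $D_n\in C^\infty(\T^k,H^1)$, and that
$D_n\to0$ in this space as $R_n\to\infty$ with $R_1,\dots,R_{n-1}$ fixed. Hence
we can choose the $R_n$ successively so that
\begin{gather*}
 \|D_n\|_{C^n(\T^k,H^1)}\le2^{-n-2}\kappa_n^{1/2},\qquad
 h(R_n)\le\tfrac14\kappa_n,\\
 \sup_\theta\|U^{(n-1)}(\theta)\|_{L^2(R_n,\infty)}\le\tfrac14\kappa_n^{1/2}.
\end{gather*}

We have $\|Q_n\|_{C^m(\T^k,H^1)}\le C_m\la\ell_n\ra^m\kappa_n^{1/2}$. So
$U^{(n)}$ converges in $C(\T^k,H^1)$, and under the additional hypothesis in
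every $C^m(\T^k,H^1)$. The limit $U$ is bounded, since $d=1$, and
$e^{i\nu t}U(\omega t,x)$ solves \eqref{eq:cubic}.

Finally, take the Fourier coefficient with index $\ell_n$ in
$U=U^{(n-1)}+\sum_{j\ge n}(Q_j+D_j)$. The $Q_j$ with $j>n$ do not contribute,
and the contribution of $Q_n$ has norm $\kappa_n^{1/2}$ in $L^2(R_n,\infty)$.
Thus
\[
 E(R_n)^{1/2}\ge\|U_{\ell_n}\|_{L^2(R_n,\infty)}
 \ge\big(1-\tfrac14-\tfrac14\big)\kappa_n^{1/2}\ge h(R_n)^{1/2}. \qedhere
\]
\end{proof}

\appendix
\section{Proof of inequality \eqref{eq:carleman}}\label{app:A}
It is enough to consider $v\in C_0^\infty(\R^d\setminus\{0\})$. Indeed, a
rapidly decreasing $v$ can be cut off at infinity. Multiplying it by
$\zeta_\epsilon$ produces commutator terms bounded by
\[
 C\int_{r\le2\epsilon}r^{s+2}
 \big(\epsilon^{-2}|\nabla v|^2+\epsilon^{-4}|v|^2\big),
\]
which tends to zero with $\epsilon$ because $s\ge2$. One then mollifies.

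Put $r=e^t$, $m=(s+d-2)/2$ and $y=r^mv$, regarded as a function on
$\R\times S^{d-1}$. Then
\[
 r^{m+2}(\Delta+|a|)v=Ly-s\,\partial_ty,\qquad
 L=\partial_t^2+\Delta_{S^{d-1}}+m^2-(d-2)m+|a|e^{2t},
\]
where $\Delta_{S^0}=0$. All terms of $L$ but the last are symmetric and commute
with $\partial_t$. Hence, with norms and scalar product taken in
$L^2(\R\times S^{d-1})$,
\begin{align*}
 \int r^{s+2}|(\Delta+|a|)v|^2&=\|Ly-s\,\partial_ty\|^2
 \ge-2s\re\la Ly,\partial_ty\ra\\
 &=2s|a|\,\|e^ty\|^2=2s|a|\int r^s|v|^2 .
\end{align*}

\section{On the multi-soliton formula}\label{app:B}
\begin{proof}[Proof of Lemma \ref{lem:solitons}]
The matrix $B$ is positive definite, being the Gram matrix of the functions
$e^{-\kappa_jx}$ in $L^2(0,\infty)$. In homogeneous coordinates
$\gamma_j=p_j/q_j$, the system \eqref{eq:ZS} reads
\[
 q_jf_j+p_j(Bg)_j=p_j,\qquad \ol{q_j}\,g_j-\ol{p_j}\,(Bf)_j=0 .
\]
For a solution with zero right side, $(f_j,(Bg)_j)$ is a multiple of
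$(-p_j,q_j)$, and $(g_j,(Bf)_j)$ is a multiple of $(\ol{p_j},\ol{q_j})$. Hence
$f_j\ol{(Bf)_j}+\ol{g_j}(Bg)_j=0$. Summing over $j$ gives $f=g=0$. So the system
is uniquely solvable at every point of the product of spheres, and $S_n$ is
smooth by Cramer's rule.

If $\gamma_n=0$, then $f_n=g_n=0$, and the remaining equations are those for
$S_{n-1}$. If $\gamma=\infty$, then $Bf=0$, so $S_n=0$.

Now let $\gamma'=\infty$. Then $(Bf)_j=0$ and $(Bg)_j=1$ for $j<n$. Define
$v,g^0\in\R^n$ by $v_n=1$, $g^0_n=0$, and $(Bv)_j=0$, $(Bg^0)_j=1$ for $j<n$.
Then $f=f_nv$ and $g=g^0+g_nv$. Put $\rho_n=(Bv)_n$ and $\mu=\sum_jv_j$. Since
$Bv\cdot g^0=0$,
\[
 1-(Bg^0)_n=\sum_jv_j\big(1-(Bg^0)_j\big)=\mu .
\]
The two equations with $j=n$ become $f_n=\gamma_n(\mu-\rho_ng_n)$ and
$g_n=\ol{\gamma_n}\rho_nf_n$. Therefore
\[
 S_n(\infty,\gamma_n)=\mu f_n=\frac{\mu^2\gamma_n}{1+\rho_n^2|\gamma_n|^2}.
\]
The rational function $\sum_jv_j/(z+\kappa_j)$ vanishes at
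$\kappa_1,\dots,\kappa_{n-1}$, so
\[
 \sum_{j=1}^n\frac{v_j}{z+\kappa_j}
 =\frac{\mu}{z+\kappa_n}\prod_{j<n}\frac{z-\kappa_j}{z+\kappa_j}.
\]
Comparing residues at $-\kappa_n$ gives
$\mu=\prod_{j<n}(\kappa_n-\kappa_j)/(\kappa_n+\kappa_j)\ne0$. Evaluating at
$z=\kappa_n$ then gives $\rho_n=\mu^2/(2\kappa_n)$, which completes the proof.
\end{proof}

\end{document}
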